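\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\M}{\mathcal M}
\newcommand*{\Oo}{\mathcal O}
\newcommand*{\E}{\mathcal E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\vol}{vol}
\let\eps\varepsilon
\let\ph\varphi

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Meromorphic functions near curves with ample normal bundle]
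{On fields of meromorphic functions on neighborhoods of curves with
ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an ample vector bundle $N$ of rank $n-1$ on the Riemann sphere. We
show that the fields of meromorphic functions on connected complex
manifolds containing a rational curve with normal bundle~$N$ are
precisely the function fields of rationally connected varieties of
dimension at most~$n$, and that the same holds for fields of germs
along the curve. We also list these fields for curves of any genus~$g$
when the minimal slope of~$N$ exceeds $2g-2$; this covers all ample
bundles on elliptic curves, and the threshold is sharp. For smaller
slopes we give a sharp bound on the dimension of the base of the
maximal rationally connected fibration.
\end{abstract}

\maketitle

\section{Introduction}

A compact curve with ample normal bundle in a complex manifold of
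dimension~$n$ forces the field of meromorphic functions to have
transcendence degree at most~$n$ (see \cite{Andreotti},
\cite[Theorem~6.7]{Hartshorne}, and, for rational curves,
\cite{Verbitsky}). The examples in \cite{FL,FLP,FLS} show that smaller
values occur as well. For a rational curve on a surface,
Lvovski~\cite{Lv-field} determined the field itself: it is $\C$,
$\C(T)$, or $\C(T_1,T_2)$.

We ask which fields occur in arbitrary dimension when both the curve
and its normal bundle are prescribed. Let $C$ be a compact Riemann
surface of genus~$g$, and let $N$ be a vector bundle of rank $n-1\ge1$
on~$C$. A \emph{neighborhood of type $(C,N)$} is a connected complex
manifold~$X$, compact or not, that contains $C$ as a submanifold with
normal bundle isomorphic to~$N$. It has a field $\M(X)$ of meromorphic
functions and a field $\M(X,C)\supset\M(X)$ of germs of meromorphic
functions along~$C$. For rational curves the answer is the following.

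\begin{theorem}\label{main0}
Suppose that $C=\PP^1$ and that $N$ is ample. The following conditions
on an extension $K$ of~$\C$ are equivalent.

\textup{(1)} $K\cong\M(X)$ for some neighborhood $X$ of type $(C,N)$.

\textup{(2)} $K\cong\M(X,C)$ for some neighborhood $X$ of type $(C,N)$.

\textup{(3)} $K$ is the function field of a rationally connected
projective variety of dimension at most~$n$.
\end{theorem}

Rationally connected curves and surfaces are rational, so this
contains Lvovski's theorem and extends its conclusion to all~$n$ as
long as the transcendence degree is at most~$2$. For $n\ge3$, on the
other hand, fields that are not purely transcendental occur with every
ample~$N$, for instance the field of a smooth cubic
threefold~\cite{CG}.

For curves of any genus two more notions are needed. Put
$\mu=\mu_{\min}(N)$, the least slope of a quotient bundle of~$N$; thus
$N$ is ample if and only if $\mu>0$, and $\mu=(C\cdot C)$ on a surface.
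The \emph{base} of a finitely generated field~$K$ is the base of the
maximal rationally connected fibration of a smooth projective model
of~$K$ (see Section~\ref{sec:gen}).

\begin{theorem}\label{main1}
Suppose that $N$ is ample, $X$ is a neighborhood of type $(C,N)$, and
$K$ is a subfield of $\M(X,C)$, for example $K=\M(X)$. Then $K$ is
finitely generated and $\trdeg K\le n$. If the base of~$K$ has
dimension $r>0$, then
\[
r\le 1+\frac{2g-2}{\mu}.
\]
\end{theorem}

\begin{theorem}\label{main2}
Suppose that $\mu>\max(0,2g-2)$, and let $K$ be a finitely generated
extension of~$\C$ with $\trdeg K\le n$ and with base~$B$.

\textup{(1)} One has $K\cong\M(X)$ for some neighborhood $X$ of type
$(C,N)$ if and only if $B$ is a point or a curve admitting a
non-constant holomorphic mapping $C\to B$.

\textup{(2)} One has $K\cong\M(X,C)$ for some neighborhood $X$ of type
$(C,N)$ if and only if $B$ is a point or a curve admitting a
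holomorphic mapping $C\to B$ that is surjective on fundamental groups.

Both ``if'' assertions hold for every ample~$N$.
\end{theorem}

Theorem~\ref{main0} is the case $g=0$ of these two results, and they
settle the case $g=1$ completely as well. For $0<\mu\le2g-2$ we do not
obtain a complete list, but we show that the above description breaks
down there. For every $g\ge2$ new fields appear at $\mu=2g-2$, and the
bound of Theorem~\ref{main1} is attained. Moreover, for some pairs
$(C,N)$ with $\mu/(2g-2)$ arbitrarily close to~$1$, the base and the
transcendence degree of a field do not determine whether it occurs
(Proposition~\ref{conic}).

Finite generation of $\M(X,C)$ implies that the fields $\M(U)$
stabilize as the connected neighborhood $U$ shrinks to~$C$. For
rational curves on surfaces this is the main result of~\cite{Lv-stab}.
For projective~$X$, the implication $(1)\Rightarrow(3)$ of
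Theorem~\ref{main0} is the standard criterion from~\cite{KMM}.

The proof of Theorem~\ref{main1} does not use deformations of~$C$,
which need not exist. It combines Siegel's counting
argument~\cite{Siegel} with the results of \cite{GHS,BDPP}; the latter
are applied as in the criterion for rational connectedness
in~\cite{CDP}. Most of the work goes into the existence assertions. We
adjust the normal bundle by blowups in codimension two, as Ionescu and
Naie~\cite{IN} did for quasi-lines, and then reglue the neighborhood
near one point. The idea of modifying an algebraic neighborhood at a
point comes from \cite{FL,Lv-alg,FLS}; Falla Luza and Rosas~\cite{FR}
used it to realize $\C$ and $\C(T)$ in every dimension. Those
modifications change the normal bundle, whereas ours preserves it. An
essential singularity of the gluing removes the unwanted transcendental
functions, and a rational curve supplied by a theorem of
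Koll\'ar~\cite{Kollar-pi} removes the unwanted algebraic ones.

Section~\ref{sec:gen} collects known facts on rationally connected
varieties, and Section~\ref{sec:curves} derives from them the curves we
need. In Section~\ref{sec:orders} we estimate orders of vanishing and
prove finite generation. Section~\ref{sec:reglue} describes the
regluing. Theorem~\ref{main1} and the ``only if'' parts of
Theorem~\ref{main2} are proved in Section~\ref{sec:nec}, and the ``if''
parts in Sections~\ref{sec:germs} and~\ref{sec:sub}. The examples with
$\mu\le2g-2$ are in Section~\ref{sec:small}.

\section*{Notation and conventions}

All fields and subfields contain~$\C$; homomorphisms, generators, and
transcendence degrees are taken over~$\C$. Varieties are irreducible,
and $\C(Y)$ is the function field of~$Y$. A point counts as rationally
connected. The topology is the classical one unless the Zariski
topology is named.

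The letters $C$, $g$, $N$, $n$, and $\mu$ keep their meaning from the
introduction, and $N$ is always ample. We put $c=\max(1,1/\mu)$. For a
divisor $D$ on~$X$ we write $(D\cdot C)=\deg\Oo_X(D)|_C$. The field of
germs of meromorphic functions at $p\in X$ is~$\M_p$.

The slope of a vector bundle $E$ on~$C$ is $\deg E/\rank E$, and
$\mu_{\max}(E)=-\mu_{\min}(E^*)$ is the greatest slope of a non-zero
subsheaf. Both $\mu_{\max}$ and $\mu_{\min}$ are additive under tensor
products and are multiplied by the degree under finite pullbacks (see
\cite[Section~6.4]{Laz}). In particular, $\Sym^jN^*$ and
$\bigwedge^jN^*$ have $\mu_{\max}\le-j\mu$. By Serre duality,
$H^1(E)=0$ if $\mu_{\min}(E)>2g-2$.

If $Y$ is projective, an embedding $\C(Y)\subset\M(X)$ defines a
meromorphic mapping $X\dashrightarrow Y$, which is holomorphic outside
an analytic subset of codimension at least~$2$.

\section{Rationally connected varieties: generalities}\label{sec:gen}

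We state here the results from algebraic geometry that will be used.

If $Y$ is a smooth projective rationally connected variety of positive
dimension, then there are morphisms $\gamma\colon\PP^1\to Y$ with
$\gamma^*T_Y$ ample and with arbitrarily prescribed values at $0$
and~$\infty$ \cite[IV.3]{Kollar}. Morphisms with $\gamma^*T_Y$ ample are
called \emph{very free}.

Every finitely generated field $K$ has a smooth projective model $Y$
with a surjective morphism $Y\to B$ whose general fiber is rationally
connected, where $B$ is smooth, projective, and either a point or not
uniruled (\cite[IV.5]{Kollar}, \cite[Corollary~1.4]{GHS}). The variety
$B$ is unique up to birational equivalence, and we call it the base
of~$K$. The field $\C(B)$ is algebraically closed in~$K$. If $B$ is a
curve, its genus is positive.

\begin{theorem}[\cite{BDPP}]\label{th:BDPP}
The canonical bundle $\omega_R$ of a smooth projective variety~$R$ that
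is not uniruled is pseudoeffective. Thus, for every ample divisor $A$
and every integer $a>0$, some positive power of
$\omega_R^{\otimes a}(A)$ has a non-zero section.
\end{theorem}

\begin{theorem}[{\cite{GHS}, \cite[IV.6.10]{Kollar}}]\label{th:GHS}
A morphism from a smooth projective variety onto a smooth curve, with
rationally connected general fiber, has a section through any finite
set of points lying in distinct smooth fibers.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{Kollar-pi}}]\label{th:Kollar}
Let $Y$ be a smooth projective rationally connected variety of positive
dimension, and let $Y^0\subset Y$ be non-empty and Zariski open. There
is a very free $\gamma\colon\PP^1\to Y$ meeting $Y^0$ such that every
connected finite unramified covering of~$Y^0$ pulls back to a connected
covering of $\gamma^{-1}(Y^0)$.
\end{theorem}

We also use the deformation theory of morphisms \cite[II.1]{Kollar}.
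Suppose that $f\colon C\to Z$ maps $C$ into the smooth locus of a
morphism $Z\to B$. The space of morphisms $C\to Z$ with the same
composition to~$B$ has tangent space $H^0(f^*T_{Z/B})$ at~$f$, and it is
smooth there if $H^1(f^*T_{Z/B})=0$.

Finally, we record a standard lifting property.

\begin{lemma}\label{lift}
Let $\theta\colon S\to Y$ be a holomorphic mapping, with Zariski dense
image, from a connected normal complex space to a smooth projective
variety. Let $Y'$ be the normalization of~$Y$ in a finite extension
$K'$ of~$\C(Y)$. If $\theta^*$ extends to an embedding $K'\to\M(S)$,
then $\theta$ lifts to a holomorphic mapping $S\to Y'$.
\end{lemma}

\begin{proof}
Let $\Spec A\subset Y$ be an affine open set with preimage $\Spec A'$.
On $\theta^{-1}(\Spec A)$ the elements of $A'$ become meromorphic
functions that are integral over the holomorphic ones. They are
holomorphic by normality, and they define the lifting.
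\end{proof}

\section{Curves on rationally connected fibrations}\label{sec:curves}

First we make Koll\'ar's curve pass through a point that may lie
outside~$Y^0$.

\begin{lemma}\label{tail}
Let $Y$ be smooth, projective, and rationally connected, let
$Y^0\subset Y$ be non-empty and Zariski open, and let $y\in Y$. There
is a morphism $\gamma\colon\PP^1\to Y$ meeting~$Y^0$ such that
$\gamma(0)=y$, $H^1(\gamma^*T_Y(-1))=0$, and every connected finite
unramified covering of~$Y^0$ pulls back to a connected covering of
$\gamma^{-1}(Y^0)$.
\end{lemma}

\begin{proof}
We may assume that $\dim Y>0$. Take $\gamma_1$ as in
Theorem~\ref{th:Kollar}, and a very free $\gamma_2$ with
$\gamma_2(0)=y$ and $\gamma_2(\infty)=\gamma_1(\infty)$. Together they
define a morphism from two copies of $\PP^1$ glued at~$\infty$. Mark
the point $0$ of the second copy. The pullback of $T_Y$, twisted by the
ideal of the marked point, has no~$H^1$. Hence the morphism extends to
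a smoothing of the pointed nodal curve, with the marked point still
mapped to~$y$. Let $\gamma$ be its restriction to a nearby smooth
fiber. The required vanishing holds by semicontinuity.

The group $\pi_1(\gamma_1^{-1}(Y^0))$ is generated by a finite bouquet
of loops avoiding the node. This bouquet can be displaced to the nearby
fibers while its image stays in~$Y^0$. Therefore the image of
$\pi_1(\gamma^{-1}(Y^0))$ in $\pi_1(Y^0)$ contains, up to conjugacy,
that of $\pi_1(\gamma_1^{-1}(Y^0))$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{start}
Let $Z$ be a smooth projective variety of dimension~$n$, and let
$Z\to B$ be a surjective morphism with rationally connected general
fiber, where $B$ is a point or a smooth curve. Let $\pi\colon C\to B$
be a surjective morphism. Then there exist a neighborhood $X$ of type
$(C,N)$ and a holomorphic mapping $\Phi\colon X\to Z$ such that

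\textup{(1)} $\Phi$ is a local biholomorphism at all but finitely many
points of~$C$;

\textup{(2)} the composition $X\to B$ restricts to $\pi$ on~$C$ and is
a submersion at every point of~$C$.
\end{proposition}

\begin{proof}
Let $T=T_{Z/B}$, a vector bundle on the smooth locus of $Z\to B$. Fix a
non-empty finite set $\Sigma\subset C$ which, if $B$ is a curve,
contains the critical points of~$\pi$.

\emph{Step 1: there are morphisms $f\colon C\to Z$ over~$B$, with image
in the smooth locus, for which $\mu_{\min}(f^*T)$ is arbitrarily
large.} If $B$ is a point, compose a very free curve with a mapping
$C\to\PP^1$ of large degree.

If $B$ is a curve, fix smooth fibers over distinct points
$b_1,\dots,b_e$. Sections of $Z\to B$ lie in the smooth locus and form
countably many algebraic families. By Theorem~\ref{th:GHS}, one of
these families dominates the product of the $e$ fibers. By generic
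smoothness it contains a section $s$ for which
$H^0(s^*T)\to\bigoplus_i(s^*T)_{b_i}$ is surjective. Any quotient
bundle $Q$ of $s^*T$ then has sections that form a basis at~$b_1$ and
vanish at $b_2,\dots,b_e$. Their determinant shows that
$\deg Q\ge(e-1)\rank Q$. So $f=s\circ\pi$ has
$\mu_{\min}(f^*T)\ge e-1$.

\emph{Step 2: an immersion.} By Step~1 we can choose $f$ with
\begin{equation}\label{eq:van}
H^1(f^*T(-2q))=0\ \text{ for all }q\in C,\qquad
H^1(f^*T\otimes N^*(-\Sigma))=0.
\end{equation}
These conditions persist on a smooth neighborhood $H$ of~$f$ in the
space of morphisms over~$B$. The first of them says that deformations
in~$H$ move the vertical $1$-jet at~$q$ arbitrarily. So, for each~$q$,
the members of~$H$ with zero derivative at~$q$ form a set of
codimension at least $\rank T$. If $B$ is a point, then
$\rank T=n\ge2$. If $B$ is a curve, then $\rank T\ge1$ and only the
points $q\in\Sigma$ are in question. In both cases a general member
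of~$H$ is an immersion, and we replace $f$ by it.

Put $N_f=f^*T_Z/T_C$. The natural homomorphism $f^*T\to N_f$ is
generically surjective, so \eqref{eq:van} gives
$H^1(N_f\otimes N^*(-\Sigma))=0$. Hence there is a homomorphism
$N\to N_f$ that is an isomorphism over~$\Sigma$. We obtain a chain of
sheaves $N_f=N_0\supset N_1\supset\dots\supset N_k\cong N$ whose
successive quotients have length one and are supported
outside~$\Sigma$.

\emph{Step 3: the neighborhood.} The exponential mapping of a
Riemannian metric on~$Z$ extends $f$ to a local diffeomorphism from a
neighborhood of the zero section of~$N_f$ to~$Z$. Pulling back the
complex structure, we get a neighborhood $X_0$ of type $(C,N_0)$ with a
local biholomorphism to~$Z$.

Suppose that $X_i$, of type $(C,N_i)$, has been constructed. The sheaf
$N_{i+1}$ consists of the sections of~$N_i$ whose value at some
point~$q$ lies in a given hyperplane. Choose coordinates
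$(t,x_1,\dots,x_{n-1})$ centered at~$q$ such that $C=\{x=0\}$ and the
hyperplane is $dx_1=0$. Shrink $X_i$ around~$C$ so that $\{t=x_1=0\}$
is a closed submanifold, and let $X_{i+1}$ be the blowup along it. In
the chart $(t,x_1/t,x_2,\dots,x_{n-1})$ one sees that the normal bundle
of the strict transform of~$C$ is generated by
$t\,\partial/\partial x_1$ and the $\partial/\partial x_j$ with
$j\ge2$. So it is $N_{i+1}$.

Put $X=X_k$. Assertion (1) is clear. If $B$ is a curve, then $X\to B$
is a submersion on $C\setminus\Sigma$ because $\pi$ is one. It is a
submersion at the points of~$\Sigma$ because there $\Phi$ is a local
biholomorphism into the smooth locus of $Z\to B$.
\end{proof}

\section{Orders of vanishing}\label{sec:orders}

In this section $X$ is any neighborhood of type $(C,N)$. Let $s$ be a
non-zero holomorphic section of a vector bundle $\E$ on~$X$. If $s$
vanishes to order exactly $j=\ord_Cs$ along~$C$, its \emph{leading
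term} is a non-zero section of $\Sym^jN^*\otimes\E|_C$. We write
$\mult_ps$ for the order of vanishing of~$s$ at a point~$p$.

\begin{lemma}\label{order}
One has $0\le\mu\ord_Cs\le\mu_{\max}(\E|_C)$, and
$\mult_ps\le c\,\mu_{\max}(\E|_C)$ for every $p\in C$.
\end{lemma}

\begin{proof}
Let $j=\ord_Cs$, and let the leading term vanish to order~$i$ at~$p$.
It embeds $\Oo_C(ip)$ in $\Sym^jN^*\otimes\E|_C$, so
$i+j\mu\le\mu_{\max}(\E|_C)$. It remains to note that
$\mult_ps\le i+j\le c(i+j\mu)$.
\end{proof}

\begin{lemma}\label{count}
Let $V\ne0$ be a finite-dimensional space of sections of a line bundle
on~$X$ that has degree~$d$ on~$C$. Suppose that, at a general point,
the differentials of the ratios of elements of~$V$ span a space of
dimension at most~$r$. Then
\[
\dim V\le\binom{\lfloor cd\rfloor+r}{r}.
\]
\end{lemma}

\begin{proof}
Put $k=\lfloor cd\rfloor$ and fix $p\in C$. By Lemma~\ref{order},
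taking the $k$-jet at~$p$ is injective on~$V$. The same is then true at
every point $q$ close to~$p$. Let $s_0,\dots,s_l$ be a basis of~$V$.
Choose such a $q$ so that $s_0(q)\ne0$ and the mapping
$(s_1/s_0,\dots,s_l/s_0)$ has constant rank near~$q$. In suitable
coordinates at~$q$, all the functions $s/s_0$ with $s\in V$ depend on
at most $r$ variables, the same for all~$s$. Their $k$-jets lie in a
space of dimension at most $\binom{k+r}{r}$.
\end{proof}

\begin{proposition}\label{fin.gen}
The field $\M(X,C)$ and all its subfields are finitely generated.
Algebraically independent elements of $\M(X,C)$ have generically
independent differentials. In particular, $\trdeg\M(X,C)\le n$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_r\in\M(X,C)$ satisfy
$df_1\wedge\dots\wedge df_r\ne0$; we allow $r=0$. Let $D$ be the sum of
their polar divisors, and put $d=(D\cdot C)$. We claim that every
$h\in\M(X,C)$ with $dh\wedge df_1\wedge\dots\wedge df_r=0$ is algebraic
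over $\C(f_1,\dots,f_r)$ of degree at most $(cd)^r$ (which means $1$ if
$r=0$).

Shrink $X$ so that all these functions are defined on it. Let $D'$ be
the polar divisor of~$h$, and put $d'=(D'\cdot C)$. Suppose that
$1,h,\dots,h^{b-1}$ are linearly independent over $\C(f_1,\dots,f_r)$.
The monomials $f^\alpha h^i$ with $|\alpha|\le a$ and $i<b$ are then
linearly independent sections of $\Oo_X(aD+bD')$. By Lemma~\ref{count},
\[
b\binom{a+r}{r}\le\binom{\lfloor c(ad+bd')\rfloor+r}{r}.
\]
Letting $a\to\infty$ proves the claim.

The assertion about differentials follows. Now take $r$ maximal. The
claim then applies to every $h\in\M(X,C)$, with a bound independent
of~$h$. By the primitive element theorem, $\M(X,C)$ is finite over
$\C(f_1,\dots,f_r)$. Subfields of a finitely generated field are
finitely generated.
\end{proof}

In particular, after shrinking~$X$ one has $\M(U)=\M(X,C)$ for every
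connected open set $U$ with $C\subset U\subset X$.

\section{Reglued neighborhoods}\label{sec:reglue}

Let $X$ be a neighborhood of type $(C,N)$. Fix $p\in C$ and coordinates
$(t,x)=(t,x_1,\dots,x_{n-1})$ centered at~$p$ in which $C=\{x=0\}$.
Denote by $\M^\circ$ the field of germs of meromorphic functions along
$C\setminus\{p\}$. Denote by $\M_p^\circ$ the direct limit, as
$\eps\to0$, of the fields of germs along the punctured disks
$\{0<|t|<\eps,\ x=0\}$. Both $\M^\circ$ and $\M_p$ are subfields
of~$\M_p^\circ$, and their intersection is $\M(X,C)$.

\begin{definition}\label{def:twist}
A \emph{twist of level} $\ell\ge1$ is a mapping of the form
\[
\psi(t,x)=\Psi\bigl(t,x,x_1^{2\ell}/t\bigr),
\]
where $\Psi(t,x,w)$ is a holomorphic mapping from a neighborhood of
$0\in\C^n\times\C$ to~$\C^n$ such that $\Psi(t,x,0)=(t,x)$.
\end{definition}

For small $\eps$, a twist is holomorphic near the punctured disk
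$\{0<|t|<3\eps,\ x=0\}$. It fixes each point of this disk and has the
identity as its derivative there. So it induces an automorphism
$\psi^*$ of~$\M_p^\circ$.

Put $V_0=\{|t|<2\eps,\ |x|<\eps'\}$ and
$V_1=X\setminus\{|t|\le\eps,\ x=0\}$. For small $\eps'$, the twist is
holomorphic near the closure of $O=V_0\cap\{|t|>\eps\}$, embeds $O$
in~$V_1$, and maps no point of $O\setminus C$ to~$C$. Glue $V_0$ to
$V_1$ by $\psi|_O$. The result is a possibly non-Hausdorff complex
manifold containing~$C$, and the normal bundle of~$C$ in it is
still~$N$.

This manifold is Hausdorff near~$C$. Indeed, its diagonal is locally
closed, so the inseparable pairs of distinct points form a closed set.
This set misses $C\times C$, because $\psi$ is continuous on $\bar O$
and is the identity on $\bar O\cap C$. By compactness it misses
$U\times U$ for some connected neighborhood $U$ of~$C$. We denote such
a $U$ by~$X_\psi$. It is a neighborhood of type $(C,N)$.

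The identity of $V_1$ and the mapping $\psi$ identify the germs of
$X_\psi$ and $X$ along $C\setminus\{p\}$. With this identification,
\begin{equation}\label{eq:field}
\M(X_\psi,C)=\{F\in\M^\circ\colon\psi^*F\in\M_p\}.
\end{equation}
The main point of this section is that a twist of high level creates no
new functions.

\begin{proposition}\label{no-new}
Suppose that $\trdeg\M(X,C)=n$. Then there is an $\ell$ such that, for
every twist $\psi$ of level~$\ell$,
\[
\M(X_\psi,C)=\{F\in\M(X,C)\colon\psi^*F\in\M_p\}.
\]
\end{proposition}

For $k\ge1$, consider the mapping
$\sigma_k(\tau,\xi)=(\tau^k,\tau\xi)$, where $\tau\in\C$ and
$\xi\in\C^{n-1}$. Let $L_k$ be the field of those $F\in\M^\circ$ for
which $\sigma_k^*F$, defined near a punctured disk in $\{\xi=0\}$,
extends meromorphically to the origin. Clearly
$\M(X,C)\subset L_k$. We need three lemmas on these fields.

\begin{lemma}\label{L1}
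If $\psi$ is a twist of level $\ell\ge k$, then
$\M(X_\psi,C)\subset L_k$.
\end{lemma}

\begin{proof}
Write $\Psi=(t+wH_0,\,x+wH_1)$ with $H_0$ and $H_1$ holomorphic. Under
$\sigma_k$ the function $x_1^{2\ell}/t$ becomes
$\tau^{2\ell-k}\xi_1^{2\ell}$. Evaluate $H_0$ and $H_1$ at
$(\tau^k,\tau\xi,\tau^{2\ell-k}\xi_1^{2\ell})$ and put
\[
v=\bigl(1+\tau^{2\ell-2k}\xi_1^{2\ell}H_0\bigr)^{1/k},\qquad
\tilde\psi(\tau,\xi)=\Bigl(\tau v,\
v^{-1}\bigl(\xi+\tau^{2\ell-k-1}\xi_1^{2\ell}H_1\bigr)\Bigr),
\]
where $v(0)=1$. The mapping $\tilde\psi$ is holomorphic at the origin
and congruent to the identity modulo~$\xi_1^2$, so it is invertible
there. Also, $\psi\circ\sigma_k=\sigma_k\circ\tilde\psi$. If
$\psi^*F=G\in\M_p$, then $G\circ\sigma_k\circ\tilde\psi^{-1}$ is a
meromorphic extension of $\sigma_k^*F$ to the origin.
\end{proof}

\begin{lemma}\label{L2}
If $k\mu>1$, then $L_k$ is finitely generated and $\trdeg L_k\le n$.
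\end{lemma}

\begin{proof}
Shrink $X$ so that it retracts by deformation onto~$C$ and contains $k$
disjoint smooth closed hypersurfaces, each meeting $C$ transversally at
one point, one of which is $\{t=0\}$. Let $D$ be their sum. The class
$c_1(\Oo_X(D))\in H^2(X,\Z)=\Z$ equals~$k$, so by the Kummer sequence
$\Oo_X(D)$ has a $k$th root. Let $X'\to X$ be the corresponding cyclic
covering of degree~$k$, branched along~$D$. Near the point $p'$
over~$p$ it has the form $(\tau,x)\mapsto(\tau^k,x)$. The preimage $C'$
of~$C$ is smooth and connected, and its normal bundle $N'$ is the
pullback of~$N$.

Let $\tilde X$ be the blowup of $X'$ at~$p'$, and let $\tilde C$ be the
strict transform of~$C'$. Its normal bundle $N'(-p')$ has minimal slope
$k\mu-1>0$, so it is ample. Near the point of $\tilde C$ over~$p$, the
mapping $\tilde X\to X$ is~$\sigma_k$. Hence $L_k$ embeds in
$\M(\tilde X,\tilde C)$, and Proposition~\ref{fin.gen} applies.
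\end{proof}

\begin{lemma}\label{L3}
If $F\in\bigcap_{k\ge1}L_k$ is algebraic over $\M_p$, then
$F\in\M(X,C)$.
\end{lemma}

\begin{proof}
Choose a non-zero $a\in\Oo_{X,p}$ such that $G=aF$ is integral over
$\Oo_{X,p}$. Then $G$ is holomorphic near a punctured disk
$\{0<|t|<2\eps,\ x=0\}$. Expand it as
$G=\sum_\alpha g_\alpha(t)x^\alpha$, with $g_\alpha$ holomorphic for
$0<|t|<2\eps$. For each~$k$, the function $\sigma_k^*G$ is meromorphic
at the origin and integral over the local ring, hence holomorphic. Its
coefficient $\tau^{|\alpha|}g_\alpha(\tau^k)$ is therefore holomorphic
at $\tau=0$. Taking $k>|\alpha|$, we see that $g_\alpha$ is holomorphic
at $t=0$.

The series for $G$ converges uniformly on
$\{|t|=\eps,\ |x|\le\eps'\}$ for some $\eps'>0$. By the maximum
principle it converges uniformly on $\{|t|\le\eps,\ |x|\le\eps'\}$. So
$G\in\Oo_{X,p}$ and $F\in\M^\circ\cap\M_p$.
\end{proof}

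\begin{proof}[Proof of Proposition~\ref{no-new}]
The fields $L_1\cap\dots\cap L_\ell$ decrease as $\ell$ grows. By
Lemma~\ref{L2} and the hypothesis, they are finite extensions of
$\M(X,C)$ once $\ell\mu>1$. So they stabilize, and by Lemma~\ref{L3}
their stable value is $\M(X,C)$. For such an~$\ell$, Lemma~\ref{L1}
gives $\M(X_\psi,C)\subset\M(X,C)$. Now use~\eqref{eq:field}.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

Theorem~\ref{main1} follows from Proposition~\ref{fin.gen} and the next
statement, applied to the base of~$K$. Here $X$ is any neighborhood of
type $(C,N)$.

\begin{proposition}\label{bound}
Let $R$ be a smooth projective variety of dimension $r\ge1$ that is not
uniruled, and suppose that $\C(R)\subset\M(X,C)$. Then
\[
\delta:=2g-2-(r-1)\mu\ge0.
\]
Moreover, $\vol(\omega_R)\le(c\delta)^r$, where
$\vol(\omega_R)=\limsup_{a}r!\,h^0(\omega_R^{\otimes a})/a^r$.
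\end{proposition}

\begin{proof}
The exact sequence
\[
0\to{\textstyle\bigwedge^r}N^*\to\Omega^r_X|_C\to
{\textstyle\bigwedge^{r-1}}N^*\otimes\omega_C\to0
\]
shows that
\begin{equation}\label{eq:forms}
\mu_{\max}(\Omega^r_X|_C)\le\max(-r\mu,\delta).
\end{equation}

Shrink $X$ so that $\C(R)\subset\M(X)$. Let
$\rho\colon X\dashrightarrow R$ be the corresponding mapping and $I$
its indeterminacy locus. Put $\eta=df_1\wedge\dots\wedge df_r$, where
$f_1,\dots,f_r$ is a transcendence basis of~$\C(R)$. The meromorphic
form $\rho^*\eta$ is non-zero by Proposition~\ref{fin.gen}. Let $D$ be
its divisor of zeros and poles. Then $\Omega^r_X(-D)$ has a non-zero
holomorphic section, so Lemma~\ref{order} and \eqref{eq:forms} give
\begin{equation}\label{eq:DC}
(D\cdot C)\le\max(-r\mu,\delta).
\end{equation}

Let $A$ be a hyperplane section of~$R$. Its pullback to $X\setminus I$
extends to a divisor $A'$ on~$X$ by the Remmert--Stein theorem. A
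section of $\omega_R^{\otimes a}(bA)$ has the form $h\eta^{\otimes a}$
with $h\in\C(R)$. It pulls back to a holomorphic section of
$(\Omega^r_X)^{\otimes a}(bA')$ on $X\setminus I$. Since $I$ has
codimension at least~$2$, the rule $h\mapsto\rho^*h$ defines an
injection
\begin{equation}\label{eq:inj}
H^0(R,\omega_R^{\otimes a}(bA))\hookrightarrow H^0(X,\Oo_X(aD+bA'))
\qquad(a,b\ge0).
\end{equation}
By Theorem~\ref{th:BDPP}, for each $a>0$ some positive multiple of
$aD+A'$ has a non-zero section. So $a(D\cdot C)+(A'\cdot C)\ge0$ by
Lemma~\ref{order}. Letting $a\to\infty$ we get $(D\cdot C)\ge0$, and
then \eqref{eq:DC} gives $0\le(D\cdot C)\le\delta$. The bound on the
volume follows from Lemma~\ref{count}, applied to the image
of~\eqref{eq:inj} with $b=0$.
\end{proof}

\begin{remark}
Suppose only that a connected complex manifold $X$ admits a holomorphic
mapping $\gamma\colon\PP^1\to X$ with $\gamma^*T_X$ ample. The graph
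of~$\gamma$ has ample normal bundle in $\PP^1\times X$, and
$\M(X)\subset\M(\PP^1\times X)$. So $\M(X)$ is again the function field
of a rationally connected variety. This applies whenever $X$ contains a
rationally connected projective submanifold of positive dimension with
ample normal bundle.
\end{remark}

\begin{lemma}\label{to-curve}
Let $B$ be a smooth projective curve of positive genus with
$\C(B)\subset\M(X,C)$. Then the corresponding mapping $\rho$ to~$B$ is
holomorphic near~$C$ and non-constant on~$C$.
\end{lemma}

\begin{proof}
Pullbacks of holomorphic $1$-forms on~$B$ extend across the
indeterminacy locus as closed holomorphic forms. Their local primitives
extend the composition of $\rho$ with the embedding of~$B$ in its
Jacobian. So $\rho$ is holomorphic. If $\rho(C)$ were a point, a local
coordinate at that point would pull back to a non-zero holomorphic
function near~$C$ that vanishes on~$C$. This contradicts
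Lemma~\ref{order} for the trivial line bundle.
\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorem~\ref{main2}]
Let $K\subset\M(X,C)$ have base~$B$. Since $\mu>2g-2$,
Theorem~\ref{main1} gives $\dim B\le1$. If $B$ is a curve, then
Lemma~\ref{to-curve} provides a non-constant mapping
$\rho|_C\colon C\to B$. This proves~(1).

Suppose now that $K=\M(X,C)$. The image of $\pi_1(C)$ has finite index
in $\pi_1(B)$; let $B_1\to B$ be the corresponding unramified covering.
On a tubular neighborhood of~$C$ the mapping $\rho$ lifts to~$B_1$, so
$\C(B)\subset\C(B_1)\subset K$. Since $\C(B)$ is algebraically closed
in~$K$, we get $B_1=B$. This proves~(2).
\end{proof}

\section{Prescribed fields of germs}\label{sec:germs}

In this section we prove the ``if'' part of Theorem~\ref{main2}(2) for
an arbitrary ample~$N$. Let $K=\C(Y)$, where $Y$ is smooth and
projective of dimension $m\le n$, and let $Y\to B$ be the fibration
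from Section~\ref{sec:gen}. We assume that $B$ is a point or a curve
and that $\pi\colon C\to B$ is surjective on fundamental groups. Then
$\pi$ itself is surjective.

Apply Proposition~\ref{start} to $Z=Y\times(\PP^1)^{n-m}$. We get a
neighborhood $X$ of type $(C,N)$ and a mapping $\Phi\colon X\to Z$,
whence inclusions $K\subset\C(Z)\subset\M(X,C)$. In particular,
$\trdeg\M(X,C)=n$. We shall find a twist that cuts this field down
to~$K$.

\begin{lemma}\label{closed}
The field $\C(B)$ is algebraically closed in $\M(X,C)$.
\end{lemma}

\begin{proof}
We may assume that $B$ is a curve. Let $B'\to B$ be a finite morphism
of smooth projective curves with $\C(B)\subset\C(B')\subset\M(X,C)$. By
Lemma~\ref{lift}, near~$C$ the mapping $X\to B$ factors holomorphically
through~$B'$, and $C$ is mapped onto~$B'$. Since $X\to B$ is a
submersion along~$C$, the morphism $B'\to B$ is unramified. Since
$\pi_1(C)\to\pi_1(B)$ is surjective, it has degree one.
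\end{proof}

\textbf{The choice of the twist.} Let $K'$ be the algebraic closure of
$K$ in $\M(X,C)$. It is finite over~$K$ by Proposition~\ref{fin.gen}.
Let $Y'$ be the normalization of~$Y$ in~$K'$, and let $Y^0\subset Y$ be
a non-empty Zariski open set over which $Y'\to Y$ is an unramified
covering. By Lemma~\ref{closed}, the general fiber of $Y'\to B$ is
irreducible. So a general point $p\in C$ has the following properties,
where $b=\pi(p)$:
\begin{itemize}
\item $\Phi$ is a local biholomorphism at~$p$;
\item the fiber $Y_b$ is smooth and rationally connected;
\item the preimage of $Y^0\cap Y_b$ in $Y'$ is non-empty and connected.
\end{itemize}
Choose affine coordinates $z=(z_1,\dots,z_{n-m})$ on the factors
$\PP^1$ so that $\Phi(p)=(y_0,0)$. We use $\Phi$ to write the points of
$X$ near~$p$ as pairs $(y,z)$.

Let $\gamma\colon\PP^1\to Y_b$ be given by Lemma~\ref{tail} for the
open set $Y^0\cap Y_b$ and the point~$y_0$. Then
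\begin{equation}\label{eq:conn}
\text{the pullback of $Y'\to Y$ to $\gamma^{-1}(Y^0)$ is connected.}
\end{equation}
The normal bundle of $Y_b$ in~$Y$ is trivial, so
$H^1(\gamma^*T_Y(-1))=0$. Hence $\Hom(\PP^1,Y)$ is smooth at~$\gamma$,
and evaluation at~$0$ is a submersion there. A local section of this
submersion gives a neighborhood $W\subset Y$ of~$y_0$ and a holomorphic
mapping
\[
\Gamma\colon W\times\PP^1\to Y,\qquad
\Gamma(y,0)=y,\quad\Gamma(y_0,w)=\gamma(w).
\]
Pick positive real numbers $\lambda_1,\dots,\lambda_{n-m}$ that are
linearly independent over~$\mathbb Q$, and put
\[
\Psi(y,z,w)=\bigl(\Gamma(y,w),\ z_1+e^{\lambda_1w}-1,\ \dots,\
z_{n-m}+e^{\lambda_{n-m}w}-1\bigr).
\]
Choose coordinates $(t,x)$ at~$p$ as in Section~\ref{sec:reglue}, take
$\ell$ from Proposition~\ref{no-new}, and put $u=x_1^{2\ell}/t$.
Substituting $w=u$ in~$\Psi$, we get a twist $\psi$ of level~$\ell$.
Then
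\[
K_\psi:=\M(X_\psi,C)=\{F\in\M(X,C)\colon\psi^*F\in\M_p\}.
\]
It remains to prove that $K_\psi=K$.

\textbf{The functions from $K$ survive.} For a small polydisk $U\ni p$,
put
\[
S=\{(q,w)\in U\times\PP^1\colon t\,w_1=x_1^{2\ell}w_0\},
\qquad w=w_1/w_0.
\]
This is the closure of the graph of~$u$. It is a hypersurface whose
singular locus has codimension at least~$2$, so it is normal. The
projection $S\to U$ is a proper modification, so $\M(S)=\M(U)$. Note
that $S$ contains $\{p\}\times\PP^1$.

Define $\theta\colon S\to Y$ by $\theta((y,z),w)=\Gamma(y,w)$. Near the
punctured disk $(C\cap U)\setminus\{p\}$ this is the $Y$-component
of~$\psi$. In particular, the image of~$\theta$ has non-empty interior.
For $h\in K$ we get $\psi^*h=\theta^*h\in\M(U)$. Thus
$K\subset K_\psi$.

\textbf{No transcendental functions survive.} The functions $e^{au}$,
$a\in\mathbb R$, are linearly independent over~$\M_p$. Indeed, suppose
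that $\sum_i h_ie^{a_iu}=0$, where $a_1>a_2>\cdots$, the $h_i$ are
holomorphic on a polydisk around~$p$, and $h_1\ne0$. By analytic
continuation the relation holds on the whole complement of $\{t=0\}$ in
the polydisk. Fix $x$ with $x_1\ne0$ and $h_1(\cdot,x)\not\equiv0$, and
let $t\to0$ along the ray on which $u>0$. The relation shows that
$h_1(t,x)$ decays faster than any power of~$t$, which is impossible.

It follows that the $e^{\lambda_ju}$, and hence the functions
$\psi^*z_j=z_j+e^{\lambda_ju}-1$, are algebraically independent
over~$\M_p$. Since $\psi^*K_\psi\subset\M_p$, the functions
$z_1,\dots,z_{n-m}\in\M(X,C)$ are algebraically independent
over~$K_\psi$. So $\trdeg K_\psi\le m$, that is,
$K\subset K_\psi\subset K'$.

\textbf{No algebraic functions survive.} Let $Y''$ be the normalization
of~$Y$ in~$K_\psi$. The field $K_\psi$ is finitely generated, so after
shrinking~$U$ the homomorphism $\psi^*$ embeds it in $\M(U)=\M(S)$. This
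embedding extends~$\theta^*$. By Lemma~\ref{lift}, $\theta$ lifts
to~$Y''$. Restricting the lifting to $\{p\}\times\PP^1$, we see that
$\gamma$ lifts to~$Y''$.

The pullback of $Y''\to Y$ to $\gamma^{-1}(Y^0)$ is an unramified
covering of degree $[K_\psi:K]$. It is connected by~\eqref{eq:conn},
since $Y'$ maps onto~$Y''$. We have just shown that it has a section.
Hence $K_\psi=K$, and the proof of Theorem~\ref{main2}(2) is complete.

\section{Subfields}\label{sec:sub}

We now pass from fields of germs to fields of global functions.

\begin{proposition}\label{sub}
Let $X$ be a neighborhood of type $(C,N)$, and let $K$ be a subfield of
$\M(X,C)$. There is a neighborhood $X'$ of type $(C,N)$, with the same
germ along~$C$ as~$X$, such that $\M(X')=K$.
\end{proposition}

\begin{proof}
By Proposition~\ref{fin.gen} we may assume that $\M(X)=\M(X,C)$ and
that $K=\C(Y)$ with $Y$ smooth and projective of dimension $m\le n$. By
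the same proposition, $\ph\colon X\dashrightarrow Y$ is a holomorphic
submersion at some point $q\notin C$. Choose holomorphic germs
$z_1,\dots,z_{n-m}$ at~$q$ such that $\iota=(\ph,z)$ is a local
biholomorphism to $Z=Y\times(\PP^1)^{n-m}$. The germs vanishing to
second order at~$q$ generate the field~$\M_q$, which has infinite
transcendence degree. Adding such germs to the $z_j$ one after another,
we make $z_1,\dots,z_{n-m}$ algebraically independent over~$\M(X)$.
Then, inside~$\M_q$,
\begin{equation}\label{eq:cap}
\M(X)\cap\iota^*\C(Z)=\M(X)\cap K(z_1,\dots,z_{n-m})=K.
\end{equation}

Let $\Omega$ be a small coordinate ball centered at~$q$ and disjoint
from~$C$. We regard it as an open subset of~$Z$ as well, via~$\iota$.
Let $\Delta\subset\Omega$ be the intersection of a smaller concentric
closed ball with a real hyperplane through~$q$. Its boundary sphere
$\partial\Delta$ has real codimension two, and
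$\pi_1(\Omega\setminus\partial\Delta)=\Z$. The connected double
covering $\tilde\Omega$ of $\Omega\setminus\partial\Delta$ splits into
two sheets over $\Omega\setminus\Delta$. Glue $X\setminus\Delta$ to
$\tilde\Omega$ along one sheet and $Z\setminus\Delta$ along the other.
In other words, we cut $X$ and $Z$ along~$\Delta$ and join them
crosswise. Both gluings have closed graphs, so the result $X'$ is a
connected Hausdorff complex manifold. It coincides with $X$ near~$C$.

Every element of $K$ defines compatible meromorphic functions on the
three pieces, so $K\subset\M(X')$. Conversely, let $F\in\M(X')$. Since
$n\ge2$, the Hartogs--Levi theorem extends the restrictions of~$F$ to
$X\setminus\Delta$ and $Z\setminus\Delta$ to functions $F_X\in\M(X)$
and $F_Z\in\C(Z)$. Near a point of $\tilde\Omega$ over
$\Delta\setminus\partial\Delta$, the function $F$ equals $F_X$ on one
side of the cut and $F_Z$ on the other. So $F_X=F_Z$ on~$\Omega$, and
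$F\in K$ by~\eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{main2}(1)]
Let $K=\C(Y)$, let $Y\to B$ be the fibration from
Section~\ref{sec:gen}, and let $C\to B$ be surjective. Let $B_1\to B$
be the finite unramified covering that corresponds to the image
of~$\pi_1(C)$. The lifted mapping $C\to B_1$ is surjective on
fundamental groups, and the field $K_1=\C(Y\times_BB_1)$ has
base~$B_1$. By Section~\ref{sec:germs}, $K_1\cong\M(X,C)$ for some
neighborhood $X$ of type $(C,N)$. Apply Proposition~\ref{sub} to
$K\subset K_1$.
\end{proof}

\section{Small slopes}\label{sec:small}

Let $g\ge2$. In the next two examples the inequality of
Theorem~\ref{main1} is an equality. The second one also shows that the
hypothesis $\mu>2g-2$ in Theorem~\ref{main2} cannot be weakened to
$\mu\ge2g-2$, for any $g\ge2$ and $n\ge2$.

\begin{example}
Let $C$ be hyperelliptic, with double covering $h\colon C\to\PP^1$, and
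let $X$ be its Jacobian. The inclusion $T_C\subset T_X|_C$ is the
pullback under~$h$ of the inclusion
$\Oo_{\PP^1}(1-g)\subset\Oo_{\PP^1}^{\oplus g}$ defined by the rational
normal curve. So $N\cong h^*\Oo_{\PP^1}(1)^{\oplus(g-1)}$ and $\mu=2$.
The base of $\M(X)$ is $X$ itself, of dimension $g=1+(2g-2)/\mu$.
\end{example}

\begin{example}
Let $C$ be a smooth curve of genus~$g$ on a projective K3 surface~$R$.
Embed it in $X=R\times(\PP^1)^{n-2}$ by means of $n-2$ functions of
degree at least~$g$. Then $N$ surjects onto $\omega_C$, and the kernel
is a sum of line bundles of degree at least~$2g$. So $\mu=2g-2$, while
the base of $\M(X)$ is the surface~$R$.
\end{example}

One might still expect that, for every ample~$N$, whether a field of
transcendence degree at most~$n$ occurs depends only on its base. This
fails already for $n=3$.

\begin{proposition}\label{conic}
For every integer $e\ge3$ there exist a curve $C$, a bundle $N$ of rank
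two on~$C$ with $\mu=\frac e{e+1}(2g-2)>0$, and two finitely generated
fields $K_1$, $K_2$ of transcendence degree~$3$ with the same base,
such that $K_1\cong\M(X)$ for some neighborhood $X$ of type $(C,N)$,
while $K_2$ embeds in $\M(X,C)$ for no such neighborhood.
\end{proposition}

\begin{proof}
Let $B$ be a curve of genus at least~$2$, let $R=B\times B$, and let
$C\in|\omega_R^{\otimes e}|$ be a smooth curve. Put
$N=\Oo_C(C)^{\oplus2}$. Then $\mu=(C\cdot C)$, and $2g-2=\mu+\mu/e$ by
adjunction. The total space of $\Oo_R(C)$ is a neighborhood of type
$(C,N)$. So $K_1=\C(R)(T)$ occurs by Proposition~\ref{sub}.

By de Franchis' theorem, there are only finitely many mappings
$f\colon C\to R$ with both components non-constant. Choose $b\in\C(R)$
with a simple zero along each of the curves $f(C)$. Let $a\in\C(R)$ be
the ratio of two general sections of a very ample bundle. Each $f^*a$
has a simple zero, so it is not a square in~$\C(C)$. Let $K_2$ be the
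function field of the conic
\begin{equation}\label{eq:conic}
v^2-aw^2=b
\end{equation}
over~$\C(R)$. Both $K_1$ and $K_2$ have base~$R$.

Suppose that $K_2\subset\M(X,C)$ for a neighborhood $X$ of type
$(C,N)$. By Lemma~\ref{to-curve}, after shrinking~$X$ the induced
mapping $\rho\colon X\to R$ is holomorphic, and $\rho|_C$ is one of the
mappings~$f$ above. By Proposition~\ref{fin.gen}, the pullback of
$2$-forms is a non-zero section $s$ of
$\Omega^2_X\otimes\rho^*\omega_R^{-1}$. Lemma~\ref{order} and
\eqref{eq:forms} give
\[
\mu\ord_Cs\le2g-2-\mu-\deg f^*\omega_R<\mu/e.
\]
So $\ord_Cs=0$, that is, $\rho$ is a submersion at a general point
of~$C$.

Every non-zero element of $\M(X,C)$ is a ratio of two sections of a
line bundle near~$C$. It therefore has an order along~$C$ and a leading
term, which is a rational function on the total space of~$N$. Since
$\rho$ is a submersion at a general point of~$C$, the function $b$ has
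order~$1$. The function $a$ has order~$0$ and leading term~$f^*a$. This
is not a square in the function field of the total space of~$N$,
because that field is purely transcendental over~$\C(C)$. Hence the
leading terms of $v^2$ and $aw^2$ cannot cancel, and $v^2-aw^2$ has even
order. This contradicts~\eqref{eq:conic}.
\end{proof}

\end{document}
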